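\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Rdfs}{\mathcal{R}_{\mathsf{dfs}}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\Dc}{\mathsf{dc}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\col}{\mathsf{col}}

\title{The Limits of the Dependency Pair Framework:\\
Depth-First Search Has No Tame Termination Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
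General limits on the dependency pair method have so far come from derivational
complexity: a rewrite system is out of reach if its derivations are too long.
We establish a limit of a different kind. Textbook depth-first search, written
as an orthogonal rewrite system, terminates and runs in quadratic time. We
prove that it has no termination proof by the standard processors of the
dependency pair framework, provided that each base order is a well-quasi-order
or is definable in a structure without the independence property, such as the
real field. This covers all simplification orders and polynomial, matrix,
arctic and ordinal interpretations. They may be used in any sequence, together
with finite semantic labelling, pair transformations and inductive reasoning.
No bound on derivational complexity can yield such a result: we show that
with weakly monotone algebras over the natural numbers, the basic dependency
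pair method exceeds every computable bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Which terminating term rewrite systems (TRSs) can be proved terminating by the
methods used in practice? The classical source of negative answers is the
\emph{derivational complexity} of Hofbauer and Lautemann~\cite{HL89}. One
bounds the length of the derivations that a method admits, and concludes that
systems with longer derivations are beyond it. For the dependency pair
method~\cite{AG00} this programme was carried out by Moser and Schnabl. They
showed that the method, refined by dependency graphs or usable rules, induces a
complexity that is primitive recursive in that of the base
technique~\cite{MS11a}. They also showed that the dependency pair framework with
reduction pairs, dependency graphs and the subterm criterion preserves multiply
recursive bounds~\cite{MS11b}.

Such results exclude encodings of the Ackermann function or of the Hydra battle,
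but they are silent about feasible programs. The other impossibility results
known to us concern particular base techniques. Variants of matrix and
polynomial interpretations are separated in~\cite{GW09,NM14}. Yolcu, Aaronson
and Heule~\cite{YAH23} prove that natural matrix interpretations fail on a
unary encoding of the Collatz function, even with dependency pairs. Giesl et
al.~\cite{GTSS07} observe that the classical orders fail if an argument grows
towards a bound, and they overcome this with integer interpretations. As far as
we know, no natural system has been proved to resist all these techniques
together. We show that the following one does.

\begin{exa}
\label{ex:dfs}
The TRS $\Rdfs$ below performs depth-first search. In $\m{dfs}(g,w,v)$, the
graph $g$ is a list of edges, $w$ is the list of pending vertices, and $v$ is
the list of visited vertices.
\begin{align*}
\m{eq}(\m{0},\m{0}) &\to \m{true} &
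\m{eq}(\m{0},\m{s}(y)) &\to \m{false}\\
\m{eq}(\m{s}(x),\m{0}) &\to \m{false} &
\m{eq}(\m{s}(x),\m{s}(y)) &\to \m{eq}(x,y)\\
\m{or}(\m{true},b) &\to \m{true} &
\m{or}(\m{false},b) &\to b\\
\m{keep}(\m{true},y,w) &\to \m{cons}(y,w) &
\m{keep}(\m{false},y,w) &\to w
\end{align*}
\begin{align*}
\m{mem}(x,\m{nil}) &\to \m{false}\\
\m{mem}(x,\m{cons}(y,v)) &\to \m{or}(\m{eq}(x,y),\m{mem}(x,v))\\
\m{push}(x,\m{empty},w) &\to w\\
\m{push}(x,\m{edge}(u,y,g),w) &\to \m{keep}(\m{eq}(x,u),y,\m{push}(x,g,w))\\
\m{dfs}(g,\m{nil},v) &\to v\\
\m{dfs}(g,\m{cons}(x,w),v) &\to \m{if}(\m{mem}(x,v),g,x,w,v)\\
\m{if}(\m{true},g,x,w,v) &\to \m{dfs}(g,w,v)\\
\m{if}(\m{false},g,x,w,v) &\to \m{dfs}(g,\m{push}(x,g,w),\m{cons}(x,v))
\end{align*}
The system is orthogonal and terminating. On inputs of size $n$, innermost
evaluation takes $O(n^2)$ steps.
\end{exa}

We call a base order \emph{tame} if it is a well-quasi-order on ground terms,
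or if it is induced by an algebra definable in a structure without the
independence property (Section~\ref{sec:framework} has the definitions). The
first class contains all simplification orders with argument filtering, and all
weakly monotone algebras over $\N^d$ or over ordinals, however fast their
operations grow. The second contains polynomial, matrix, arctic and tropical
interpretations of any dimension over the integers, rationals or reals. Our
results are the following.
\begin{enumerate}[(1)]
\item \label{res:main}
$\Rdfs$ has no termination proof that combines the following techniques, in any
order and any number of times: tame reduction pairs, dependency graphs, usable
rules, rule removal, the subterm criterion, size-change termination, bounded
increase, the induction processor, narrowing, rewriting, (forward)
instantiation, and semantic labelling with finite models.
\item \label{res:oracle}
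This remains true if the orders need not orient the rules, and an oracle checks
that they decrease along the actual computations. Stronger theorem proving
therefore does not help.
\item \label{res:dc}
Every computable function is bounded by the derivational complexity of a TRS
whose termination follows by the basic dependency pair method with one weakly
monotone algebra over $\N$.
\end{enumerate}
By result~(\ref{res:dc}), tame proofs induce no computable bound on derivational
complexity. Thus they reach arbitrarily complex systems and still miss a
quadratic one. Results~(\ref{res:main}) and~(\ref{res:oracle}) do not follow
from the undecidability of termination either, since tame proofs may involve
noncomputable functions, real parameters and oracles.

The reason for the failure is that $\Rdfs$ terminates by the pigeonhole
principle. A well-quasi-order cannot use the fact that the visited list grows
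towards a bound. This is the observation of~\cite{GTSS07}, which we make precise
by an argument familiar from well-structured transition systems~\cite{FS01}.
Integer and real interpretations can use such a fact, and they need a different
argument. They compress the graph and the visited list into a fixed number of
coordinates, so a definable condition on these coordinates describes only
polynomially many sets of tuples of vertices. Using the $\varepsilon$-net method
of Haussler and Welzl~\cite{HW87}, we construct a graph for which any such
condition that admits the genuine steps admits almost all steps. We then steer
an infinite sequence through the admitted steps. The remaining work is to show
that labelling and unfolding never destroy the supply of genuine steps.

Sections~\ref{sec:prelim} and~\ref{sec:framework} fix the notions we need and
define tame proofs. Section~\ref{sec:dfs} analyses $\Rdfs$, and
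Section~\ref{sec:label} sets up an invariant that survives labelling and
transformations. Results~(\ref{res:main}) and~(\ref{res:oracle}) are proved in
Section~\ref{sec:tame}, and result~(\ref{res:dc}) in Section~\ref{sec:dc}.
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

For background on term rewriting we refer to~\cite{BN98}. All TRSs and
signatures are finite. The root symbols of left-hand sides are \emph{defined},
and the other symbols are \emph{constructors}. Variables and constants have
depth $0$. For a terminating TRS $\RS$, we write $\Dc_{\RS}(n)$ for the maximal
length of a derivation from a term of size at most $n$.

\begin{prop}[\cite{OD77}]
\label{p:odonnell}
An innermost terminating orthogonal TRS is terminating. \qed
\end{prop}

A preorder $\succcurlyeq$ is a \emph{well-quasi-order} (\emph{wqo}) if every
infinite sequence $a_0,a_1,\dots$ has indices $i<j$ with
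$a_j \succcurlyeq a_i$. Finite products of wqos are wqos. By Kruskal's theorem,
every preorder on ground terms that contains the homeomorphic embedding is a
wqo.

A family $\mathcal{S}$ of sets \emph{shatters} $Y$ if every subset of $Y$ has
the form $S \cap Y$ with $S \in \mathcal{S}$. Its \emph{VC-dimension} is the
supremum of the sizes of the finite sets it shatters. A first-order structure
$\MM$ is \emph{NIP} (it does not have the independence property) if for every
formula $\varphi(\bar x;\bar y)$ the family of the sets
$\{\bar a \mid \MM \models \varphi(\bar a;\bar b)\}$, indexed by $\bar b$, has
finite VC-dimension. Presburger arithmetic and all o-minimal structures are
NIP~\cite{S15}. In particular this holds for the real field, also with
exponentiation~\cite{W96}. Definitions in $\MM$ may use parameters.

\begin{prop}[Sauer--Shelah lemma, see~\cite{S15}]
\label{p:sauer}
If $\mathcal{S}$ has VC-dimension at most $d$ and $Y$ has $n$ elements, then
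there are at most $(n+1)^d$ sets $S \cap Y$ with $S \in \mathcal{S}$. \qed
\end{prop}

\section{Dependency Pair Framework}
\label{sec:framework}

For $t=f(t_1,\dots,t_n)$ let $t^\sharp=f^\sharp(t_1,\dots,t_n)$, where
$f^\sharp$ is a fresh symbol. The set $\DP(\RS)$ consists of the pairs
$l^\sharp \to u^\sharp$ such that $l \to r \in \RS$ and $u$ is a subterm of $r$
with defined root that is not a proper subterm of $l$. A \emph{reduction pair}
$(\succcurlyeq,\succ)$ consists of a preorder closed under contexts and
substitutions and a well-founded order closed under substitutions, with
${\succcurlyeq}\cdot{\succ}\cdot{\succcurlyeq} \subseteq {\succ}$. We regard an
argument filtering as part of the reduction pair.

\begin{prop}[\cite{AG00}]
\label{p:basic}
If $\DP(\RS) \subseteq {\succ}$ and $\RS \subseteq {\succcurlyeq}$ for some
reduction pair, then $\RS$ is terminating. \qed
\end{prop}

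In the \emph{framework}~\cite{GTSF06} one starts from the \emph{DP problem}
$(\DP(\RS),\RS)$ and applies \emph{processors}, each of which replaces a problem
$(\PP,\RS)$ by finitely many problems. A \emph{proof} is a finite tree of such
applications in which no problem with $\PP \neq \varnothing$ is left
unprocessed.

To treat many processors at once, we describe them by what they establish about
a very restricted kind of chain. The signature may be sorted. The sorts and the
division into defined symbols and constructors are those of the original TRS,
and labelled symbols inherit them.

\begin{defi}
A \emph{value} is a well-sorted ground constructor term. A \emph{call} is a
well-sorted term $f^\sharp(t_1,\dots,t_n)$ whose arguments are values. A
\emph{step} of $(\PP,\RS)$ from a call $s$ to a call $t$ consists of a pair
$l \to r \in \PP$, a substitution $\sigma$ with $s=l\sigma$, and a derivation
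$r\sigma \to_{\RS}^* t$ in which the arguments of every contracted redex are
values. The step \emph{uses} this pair and the rules applied in this derivation.
A \emph{run} is a finite sequence of consecutive steps. A step is
\emph{$k$-inner} if it occurs in a run with at least $k$ steps before it and $k$
steps after it.
\end{defi}

Runs are innermost chains. Hence what follows applies to proofs of termination
and of innermost termination alike.

\begin{defi}
\label{d:abstraction}
An \emph{abstraction} of $(\PP,\RS)$ is a family
$(T_\rho)_{\rho \in \PP \cup \RS}$ of binary relations on calls with the
following property. For some $k$, we have $s \mathrel{T_\rho} t$ whenever a
$k$-inner step from $s$ to $t$ uses $\rho$. The abstraction is \emph{tame} if it
is of one of two kinds.
\begin{enumerate}[(1)]
\item It is \emph{well-structured} if there is a wqo $\succcurlyeq$ on values
such that, for all $\rho$, $f^\sharp(s_1,\dots,s_n) \mathrel{T_\rho} t$ and
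$s_1' \succcurlyeq s_1,\dots,s_n' \succcurlyeq s_n$ imply
$f^\sharp(s_1',\dots,s_n') \mathrel{T_\rho} t$.
\item It is \emph{definable} if there are an NIP structure $\MM$ and an
interpretation of the constructors by definable functions on a finite power of
$\MM$ with the following property. For all $\rho$, $f^\sharp$, $g^\sharp$, the
condition $f^\sharp(\bar s) \mathrel{T_\rho} g^\sharp(\bar t)$ is expressed by a
formula in the interpretations of $\bar s$ and $\bar t$.
\end{enumerate}
\end{defi}

Nothing is assumed about how one verifies that a family is an abstraction. This
is the oracle of result~(\ref{res:oracle}).

\begin{defi}
A \emph{pseudo-run} of an abstraction is an infinite sequence of calls
$s_0,s_1,\dots$ together with pairs $\rho_i \in \PP$ and sets
$X_i \subseteq \RS$ such that, for all $i$,
\begin{enumerate}[(1)]
\item $s_i \mathrel{T_\rho} s_{i+1}$ for every $\rho \in \{\rho_i\} \cup X_i$,
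and
\item some run uses $\rho_i$ and $\rho_{i+1}$ in consecutive steps.
\end{enumerate}
We say that the elements of $\{\rho_i\} \cup X_i$ \emph{occur} at $i$.
\end{defi}

\begin{defi}
\label{d:proof}
A proof is \emph{tame} if each processor application in it, to a problem
$(\PP,\RS)$, is of one of three kinds.
\begin{enumerate}[(1)]
\item A \emph{removal} returns problems $(\PP_j,\RS_j)$ with
$\PP_j \subseteq \PP$ and $\RS_j \subseteq \RS$. There must be a tame
abstraction such that for each of its pseudo-runs, some $\PP_j \cup \RS_j$
contains everything that occurs infinitely often.
\item A \emph{transformation} returns one problem $(\PP',\RS)$. Every pair of
$\PP'$ must \emph{stem from} a pair $l \to r \in \PP$, that is, have the form
$l\theta \to r'$ with $r\theta \to_{\RS}^* r'$. Moreover, for some $k$, whenever
a $k$-inner step from $s$ uses $l \to r$, the call $s$ must be matched by the
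left-hand side of a pair in $\PP'$ that stems from $l \to r$.
\item A \emph{labelling}~\cite{Z95} chooses a finite model of $\RS$. It returns
all versions of the pairs and rules obtained by assigning elements of the model
to the variables and labelling each function symbol with the tuple of the
interpretations of its arguments.
\end{enumerate}
\end{defi}

Different removals in one proof may use different kinds of abstraction. We do
not claim that every application allowed by Definition~\ref{d:proof} is sound.
For a negative result it only matters that the usual ones are allowed.

A reduction pair is \emph{tame} in either of two cases. In the first,
$\succcurlyeq$ is a wqo on ground terms. This holds for simplification orders
with argument filtering, by Kruskal's theorem, and for weakly monotone algebras
over a wqo. It also holds whenever all ground terms satisfy $s \succcurlyeq t$
or $t \succ s$, as for the weighted path order~\cite{YKS15} over $\N$ with a
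total precedence. In the second case, the pair is induced by an algebra whose
carrier is a subset of a finite power of an NIP structure, and whose operations
and orders are restrictions of definable ones. The real field covers polynomial
interpretations, possibly with negative coefficients, maxima and minima, and
matrix~\cite{EWZ08}, arctic~\cite{KW09} and tropical interpretations. (Infinite
entries are coded by extra coordinates.)

\begin{prop}
\label{p:standard}
The following processors are removals, provided that the reduction pairs they
employ are tame:
\begin{enumerate}[\em(1)]
\item dependency graphs, usable rules, reduction pairs with or without usable
rules, and rule removal~\cite{GTSF06,HM07};
\item the subterm criterion~\cite{HM07} and size-change termination~\cite{TG05};
\item the induction processor~\cite{FGPSS11} and bounded increase~\cite{GTSS07}.
\end{enumerate}
Narrowing, rewriting, instantiation and forward instantiation~\cite{GTSF06} are
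transformations.
\end{prop}

\begin{proof}
We give the abstractions. Any $T_\rho$ that is not mentioned is the universal
relation.

For dependency graphs nothing needs to be specified. The pairs of a pseudo-run
form a path in the graph, so they eventually stay in one nontrivial strongly
connected component. For usable rules, let $T_\rho$ be empty for every unusable
rule. No step uses such a rule.

For reduction pairs, rule removal and the induction processor, let $T_\rho$ be
$\succ$ for the removed pairs and rules, and $\succcurlyeq$ for the other pairs.
The side conditions of these processors guarantee that this is an abstraction.
By well-foundedness, the removed elements occur only finitely often in a
pseudo-run. If $\succcurlyeq$ is a wqo, then closure under contexts and
compatibility make the abstraction well-structured. In the other case it is
definable.

For the subterm criterion and size-change termination, let $T_\rho$ state, for a
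pair $\rho$, that the two calls have the root symbols of $\rho$ and that their
arguments satisfy the comparisons recorded for $\rho$. If the base order is the
subterm or embedding relation, we compare sizes instead. Size is an
interpretation in the real field, so this abstraction is definable. Under the
subterm criterion, the size of the projected argument never increases along a
pseudo-run, and it decreases at removed pairs. Under size-change termination, a
pseudo-run would contain an infinitely descending thread, so there is none.

Bounded increase uses a polynomial interpretation $[\cdot]$ over the integers
and a constant $c$. For steps with sufficiently many neighbours in a chain it
establishes $[s] \geqslant [t]$ for all pairs, $[s]>[t]$ for the pairs in a set
$\PP_\succ$, and $[s] \geqslant c$ for the pairs in a set $\PP_{\m{bound}}$.
These conditions form a definable abstraction. In a pseudo-run, one of the two
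sets occurs only finitely often. The processor returns the problems for
$\PP \setminus \PP_\succ$ and $\PP \setminus \PP_{\m{bound}}$.

Finally, the four transformations replace a pair by instances of it whose
right-hand sides may have been rewritten. Their soundness proofs show that, in
an innermost chain, each use of the old pair with a predecessor and a successor
is an instance of a new pair.
\end{proof}

\section{Depth-First Search}
\label{sec:dfs}

We give $\Rdfs$ the four evident sorts of numbers, Booleans, lists and graphs.
Its termination does not depend on them.

\begin{prop}
\label{p:terminates}
$\Rdfs$ is terminating on all terms. For values $g$, $w$, $v$ of total size $n$,
the innermost evaluation of $\m{dfs}(g,w,v)$ takes $O(n^2)$ steps.
\end{prop}

\begin{proof}
By Proposition~\ref{p:odonnell} it suffices to show that $f(t_1,\dots,t_m)$ is
innermost terminating for all normal forms $t_1,\dots,t_m$. For $\m{eq}$,
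$\m{or}$, $\m{keep}$, $\m{mem}$ and $\m{push}$ this follows by structural
induction on one argument. A root step from $\m{if}$ leads to $\m{dfs}$, so it
remains to consider $\m{dfs}(g,w,v)$.

The \emph{entries} of $\m{cons}(u_1,\dots\m{cons}(u_j,u)\dots)$, where the root
of $u$ is not $\m{cons}$, are $u_1,\dots,u_j$. By induction on $g$, every entry
of the normal form of $\m{push}(x,g,w)$ is a subterm of $g$ or an entry of $w$.
Hence only finitely many terms $x$ are ever taken from the pending list. The
term $\m{eq}(x,x)$ does not rewrite to $\m{false}$, so $\m{mem}(x,v)$ does not
rewrite to $\m{false}$ if $x$ is an entry of $v$. Thus the last rule is applied
at most once for each $x$. Every other iteration shortens the pending list, so
the evaluation terminates.

On values, each edge is pushed at most once, so there are $O(n)$ iterations. The
visited list has size $O(n)$ throughout. The evaluations of $\m{mem}$ and
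$\m{push}$ are linear in the sizes of the visited list and of the graph.
\end{proof}

\begin{notation}
We identify $n$ with $\m{s}^n(\m{0})$. We write $[x_1,\dots,x_n]$ for lists,
$x:v$ for $\m{cons}(x,v)$, $v \cdot v'$ for concatenation, and $\ell(v)$ for the
length of $v$. Two dependency pairs of $\Rdfs$ matter:
\begin{align*}
\pi_1\colon&& \m{dfs}^\sharp(g,\m{cons}(x,w),v) &\to
  \m{if}^\sharp(\m{mem}(x,v),g,x,w,v)\\
\pi_2\colon&& \m{if}^\sharp(\m{false},g,x,w,v) &\to
  \m{dfs}^\sharp(g,\m{push}(x,g,w),\m{cons}(x,v))\,.
\end{align*}
For values $g$, $x$, $v$ we put
\[
C_1(g,x,v)=\m{dfs}^\sharp(g,[x],v), \qquad
C_2(g,x,v)=\m{if}^\sharp(\m{false},g,x,\m{nil},v)\,.
\]
\end{notation}

The next definition selects inputs that neither a finite algebra nor a pattern
of bounded depth can tell apart, except by counting the visited vertices modulo
$N$.

\begin{defi}
\label{d:generic}
Let $N \geqslant 1$. A triple $(g,x,v)$ is \emph{$N$-generic} if the following
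hold.
\begin{enumerate}[(1)]
\item The number $x$, all numbers in $g$ and $v$, and $\ell(g)$ are positive
multiples of $N$, and $\ell(v) \geqslant N$.
\item The number $x$ is not an entry of $v$.
\item Exactly one edge of $g$ has source $x$. The first $N$ edges have smaller
sources, and the last edge has a larger source.
\end{enumerate}
We write $g(x)$ for the target of that edge. The call $C_i(g,x,v)$ is then
\emph{$N$-generic} of \emph{class} $(i,c)$, where $c=\ell(v) \bmod N$.
\end{defi}

If $N$ divides $N'$, then $N'$-generic triples are $N$-generic. For a generic
triple, $\pi_1$ and $\pi_2$ give steps
\begin{equation}
\label{eq:steps}
C_1(g,x,v) \longrightarrow C_2(g,x,v) \longrightarrow C_1(g,g(x),x:v)\,.
\end{equation}

We obtain generic triples from the following construction.

\begin{defi}
\label{d:graph}
Fix $N$. A \emph{node} is a multiple of $N$ greater than $3N^2$. Let
\[
v_0=[(2N+1)N,(2N+2)N,\dots,3N^2]\,.
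\]
A list is \emph{admissible} if it consists of nodes followed by $v_0$. For a
sequence of nodes $x_0,x_1,\dots$ we put $v_{i+1}=x_i:v_i$.

Let $E$ be a finite set of edges between nodes, with pairwise distinct sources.
The graph $g_E$ lists first the edges $((2i-1)N,2iN)$ for $i=1,\dots,N$, then
the edges of $E$, and then at least one copy of $(L,L)$. Here $L$ is a node
above all sources in $E$, and the number of copies makes $\ell(g_E)$ a multiple
of $N$.
\end{defi}

If $x$ is a source in $E$, and $v$ is admissible and does not contain $x$, then
$(g_E,x,v)$ is $N$-generic.

\section{Labelling and Transformations}
\label{sec:label}

We are going to show that every attempt at a tame proof for $\Rdfs$ has a branch
on which the steps~\eqref{eq:steps} survive for all $N$-generic triples, where
$N$ grows along the branch. In this section we make this invariant precise and
verify it for labellings and transformations.

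\begin{notation}
Let $(\PP,\RS)$ be obtained from $(\DP(\Rdfs),\Rdfs)$ by processors as in
Definition~\ref{d:proof}. The models used on the way combine into one finite
algebra $\BB$ over the original signature. Initially $\BB$ has one element. A
labelling with a model $\BB'$ replaces $\BB$ by an algebra on $\BB \times \BB'$.
There $f$ acts on the first components as in $\BB$, and on the second components
as the correspondingly labelled $f$ acts in $\BB'$. Up to renaming, the symbols
of $(\PP,\RS)$ are original symbols labelled by tuples over $\BB$.

The \emph{colour} $\col(t)$ of a ground term is its interpretation in $\BB$. We
obtain $\lab(t)$ by labelling every symbol with the colours of its arguments,
and we call the terms $\lab(t)$ \emph{correctly labelled}. A rule $l \to r$ of
$\Rdfs$ and an assignment $\alpha$ of colours to its variables determine a
labelled rule $(l \to r)_\alpha$. A ground rewrite step with $l \to r$
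\emph{applies} $(l \to r)_\alpha$ if $\alpha$ gives the colours of the matching
substitution.
\end{notation}

\begin{lem}
\label{l:shape}
\mbox{}
\begin{enumerate}[\em(1)]
\item Every rule of $\RS$ has the form $(l \to r)_\alpha$, where $l$ and $r$
have the same colour under $\alpha$. Rewriting with $\RS$ preserves correct
labelling. If a ground step $t \to t'$ of $\Rdfs$ applies a rule of $\RS$, then
$\lab(t) \to_{\RS} \lab(t')$.
\item After erasing labels, every pair of $\PP$ stems from a pair of
$\DP(\Rdfs)$, with respect to $\Rdfs$. If an instance of its left-hand side is a
correctly labelled call, then the corresponding instance of its right-hand side
is correctly labelled.
\end{enumerate}
\end{lem}

\begin{proof}
Rules are only deleted, or labelled with a model of the current rules. This
gives the first claim of~(1). Each variable of a left-hand side is an argument
of some symbol, whose label records its colour. So if $(l \to r)_\alpha$ matches
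in a correctly labelled term, then $\alpha$ gives the colours of the matching
substitution. The contractum is then correctly labelled and has the colour of
the redex, so the labels of the context remain correct. The rest of~(1) follows.

Part~(2) is proved by induction along the branch. Removals only delete pairs.
For a labelling, the new labels of the left-hand side determine the new
assignment, as above. A transformation instantiates a pair and rewrites its
right-hand side with $\RS$, so the induction hypothesis and~(1) apply.
\end{proof}

Put $p=|\BB|!$ and $N_{\BB}=2p$. Every map $\phi\colon\BB\to\BB$ satisfies
$\phi^{n+p}=\phi^n$ for $n \geqslant p$. This has three consequences, which we
call \emph{periodicity}.
\begin{enumerate}[(1)]
\item The numbers $n$ and $n+p$ have the same colour if $n \geqslant p$. In
particular all positive multiples of $N_{\BB}$ have one colour $e$.
\item The colour of a list or graph built from such multiples depends only on
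its length. From length $p$ on, it depends only on the length modulo $p$.
\item Every colour of such a list or graph is attained at a length below $2p$.
\end{enumerate}

By \emph{evaluation} we mean innermost rewriting with $\Rdfs$.

\begin{defi}
A labelled rule is \emph{live} if it is applied in the evaluation of
$\m{mem}(x,v)$ or $\m{push}(x,g,\m{nil})$ for some $N_{\BB}$-generic triple
$(g,x,v)$. Let $L_1$ be the set of live rules for $\m{mem}$ and $\m{or}$, and
$L_2$ the set of live rules for $\m{push}$, $\m{keep}$ and $\m{eq}$.
\end{defi}

\begin{lem}
\label{l:live}
Let $N$ be a multiple of $N_{\BB}$, and let $(g,x,v)$ be $N$-generic. Obtain
$v'$ and $g'$ by deleting at most $N-N_{\BB}$ initial elements of $v$ and $g$.
Then the evaluation of $\m{mem}(x,v')$ applies all rules of $L_1$, and the
evaluation of $\m{push}(x,g',\m{nil})$ applies all rules of $L_2$.
\end{lem}

\begin{proof}
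We list the assignments that are applied, and find that they depend neither on
the triple nor on the deletion.

In the rules for $\m{mem}$ and $\m{push}$, all number variables have colour $e$,
and $w$ has colour $\col(\m{nil})$. The variable for the remaining list or graph
runs through all lengths below $\ell(v')$ or $\ell(g')$. These lengths are at
least $2p$, so every possible colour occurs. For $\m{or}$, only the second rule
is applied, with $b=\m{false}$.

The graph $g'$ has edges both before and after the edge with source $x$. Hence
the first rule for $\m{keep}$ is applied with $w=\m{nil}$, and the second both
with $w=\m{nil}$ and with $w=[g(x)]$. In each case $y$ has colour $e$.

Finally consider $\m{eq}(x,u)$ for positive multiples $x<u$ of $2p$. The
recursive rule is applied with the pairs $(n,n+u-x)$ for $n<x$. Their colours
form the set $\{(\col(n),\col(n+p)) \mid n<2p\}$. Then
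$\m{eq}(\m{0},\m{s}(y)) \to \m{false}$ is applied with a number of colour
$\col(2p-1)$. None of this depends on $x$ or $u$. The cases $x>u$ and $x=u$ are
analogous. All three cases arise in the evaluation of $\m{push}(x,g',\m{nil})$,
by Definition~\ref{d:generic}(3).
\end{proof}

\begin{defi}
\label{d:hard}
Let $h$ be the maximal depth of a left-hand side in $\PP$. The problem
$(\PP,\RS)$ is \emph{$N$-hard} if the following hold.
\begin{enumerate}[(1)]
\item $N$ is a multiple of $N_{\BB}$, and $N \geqslant N_{\BB}+h$.
\item $\RS$ contains all live rules.
\item For every class $(i,c)$ there is a pair $\rho_{i,c} \in \PP$ that stems
from $\pi_i$ after erasing labels, and whose left-hand side matches $\lab(s)$
for all $N$-generic calls $s$ of this class.
\end{enumerate}
It is \emph{hard} if it is $N$-hard for some $N$.
\end{defi}

An $N$-hard problem is $N'$-hard for every positive multiple $N'$ of $N$. The
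initial problem is $4$-hard, with $\rho_{i,c}=\pi_i$.

\begin{lem}
\label{l:steps}
Let $(\PP,\RS)$ be $N$-hard, let $(g,x,v)$ be $N$-generic, and let
$c=\ell(v) \bmod N$. Then the correctly labelled calls in~\eqref{eq:steps} are
connected by two steps of $(\PP,\RS)$. For $i=1,2$, the $i$th step uses
$\rho_{i,c}$ and all rules of $L_i$.
\end{lem}

\begin{proof}
Write $\pi_i$ as $l_0 \to r_0$. After erasing labels, $\rho_{i,c}$ has the form
$l_0\theta \to r$ with $r_0\theta \to^* r$, and $l_0\theta\sigma=C_i(g,x,v)$ for
some $\sigma$. In this call, all occurrences of $\m{0}$ and the ends of $v$ and
$g$ lie at depth greater than $N>h$. Hence they are not part of the pattern
$l_0\theta$.

It follows that the derivation $r_0\theta \to^* r$ never reaches the end of $v$
or $g$, and never turns an $\m{eq}$-term into a Boolean. So it uses only the
recursive rules for $\m{mem}$, $\m{push}$ and $\m{eq}$. It unfolds $\m{mem}$ or
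$\m{push}$ along at most $h$ elements, and it strips symbols $\m{s}$ from the
arguments of the resulting $\m{eq}$-terms.

Therefore the evaluation of $r\sigma$ contracts only redexes that are contracted
in the evaluation of $r_0\theta\sigma$, and it has the same result. In
particular it applies only live rules. It includes the evaluation of
$\m{mem}(x,v')$ if $i=1$, and of $\m{push}(x,g',\m{nil})$ if $i=2$, with $v'$
and $g'$ as in Lemma~\ref{l:live}. So it applies all rules of $L_i$. By
Lemma~\ref{l:shape}(2) the instantiated right-hand side of $\rho_{i,c}$ is
$\lab(r\sigma)$, and by Lemma~\ref{l:shape}(1) the evaluation lifts to $\RS$.
\end{proof}

\begin{lem}
\label{l:transform}
A transformation or a labelling turns a hard problem into a hard problem.
\end{lem}

\begin{proof}
Let $(\PP,\RS)$ be hard, and let $(\PP',\RS')$ be the result, with algebra
$\BB'$ and labelling map $\lab'$. Note that $N_{\BB}$ divides $N_{\BB'}$. Let
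$h$ be the maximal depth of a left-hand side in $\PP'$. Choose a multiple $N$ of
$N_{\BB'}$ such that $N \geqslant N_{\BB'}+h$ and $(\PP,\RS)$ is $N$-hard.

A transformation does not change the rules. After a labelling, every live rule
is a labelled version of a rule that was live before, so it belongs to $\RS'$.
It remains to check Definition~\ref{d:hard}(3).

Fix a class $(i,c)$. Let $k$ be as in Definition~\ref{d:proof}(2), or $k=0$ for
a labelling. Choose $j \geqslant k$ with $\ell(v_j) \equiv c \pmod N$. Take
distinct nodes $x_0,\dots,x_{j+k+1}$, let $E$ be the set of edges of this path,
and put $s=C_i(g_E,x_j,v_j)$. By Lemma~\ref{l:steps}, some $k$-inner step from
$\lab(s)$ uses $\rho_{i,c}$. Hence $\lab'(s)$ is matched by the left-hand side
$l$ of a pair in $\PP'$ that stems from $\pi_i$ after erasing labels. For a
transformation this holds by definition. For a labelling we take the appropriate
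labelled version of $\rho_{i,c}$.

The number $x_j$, the entries of $v_j$, and the endpoints of the first $N$ edges
of $g_E$ are pairwise distinct multiples of $N$. Since $h<N$, distinct positions
of $s$ at depth at most $h$ therefore carry distinct subterms. So $l$ is linear.
By periodicity and $N-h \geqslant N_{\BB'}$, the labelled symbols at depth at
most $h$ are the same in all $N$-generic calls of class $(i,c)$. Thus $l$
matches all of them.
\end{proof}

\section{Tame Abstractions}
\label{sec:tame}

It remains to deal with removals. We show that a tame abstraction of a hard
problem has a pseudo-run that uses everything on which hardness depends.

\begin{notation}
In this section we fix an $N$-hard problem $(\PP,\RS)$ and an abstraction
$(T_\rho)$ with constant $k$. All terms are correctly labelled, and we omit
$\lab$. A pseudo-run is \emph{full} if every $\rho_{i,c}$ and every live rule
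occurs in it infinitely often. Put
\[
S_{i,c}=T_{\rho_{i,c}} \cap \bigcap_{\rho \in L_i} T_\rho\,.
\]
For $c=\ell(v) \bmod N$, we write $(g,x,v) \rightsquigarrow y$ if
\[
C_1(g,x,v) \mathrel{S_{1,c}} C_2(g,x,v) \mathrel{S_{2,c}} C_1(g,y,x:v)\,.
\]
\end{notation}

Lemma~\ref{l:steps} has two consequences. First, the pairs
$\rho_{1,c},\rho_{2,c},\rho_{1,c+1}$ are used consecutively in some run, where
indices are taken modulo $N$. So any infinite sequence of calls whose successive
members are related by $S_{1,c},S_{2,c},S_{1,c+1},S_{2,c+1},\dots$ is a full
pseudo-run. Second, let $y_0,\dots,y_{2k+1}$ be a path of distinct nodes in $E$,
none of which occurs in the admissible list $v$. Then the two steps at $y_k$ are
$k$-inner, so
\begin{equation}
\label{eq:genuine}
(g_E,\;y_k,\;[y_{k-1},\dots,y_0] \cdot v) \rightsquigarrow y_{k+1}\,.
\end{equation}

\begin{lem}
\label{l:wqo}
If the abstraction is well-structured, then it has a full pseudo-run.
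\end{lem}

\begin{proof}
Take an infinite sequence $x_0,x_1,\dots$ of distinct nodes. The pairs
$([x_j],v_j)$, for multiples $j \geqslant k$ of $N$, form an infinite sequence
in the product of two wqos. So there are such multiples $i<j$ with
$[x_j] \succcurlyeq [x_i]$ and $v_j \succcurlyeq v_i$.

Only now do we choose the graph. Let $g=g_E$, where $E$ consists of the edges of
the path $x_0,\dots,x_{j+k}$. By~\eqref{eq:genuine} we have
$(g,x_n,v_n) \rightsquigarrow x_{n+1}$ for $i \leqslant n<j$. By periodicity,
$C_1(g,x_j,v_j)$ and $C_1(g,x_i,v_i)$ have the same labelled root. The arguments
of the first dominate those of the second. Hence
\[
C_1(g,x_j,v_j) \mathrel{S_{1,0}} C_2(g,x_i,v_i)\,.
\]
This closes a cycle that passes through all classes in order. Repeating the
cycle gives a full pseudo-run.
\end{proof}

For definable abstractions there need not be a cycle, as the abstraction may
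record that the visited list gets longer. We construct an infinite sequence
within a fixed finite set of nodes instead.

\begin{lem}
\label{l:nip}
If the abstraction is definable, then it has a full pseudo-run.
\end{lem}

\begin{proof}
Let $q=k+2$, $K=2q$ and $\varepsilon=K^{-q}$. Consider a graph $g$ of the form
$g_E$ and an admissible list $v$. We say that $(g,v)$ \emph{accepts} a tuple
$(y_0,\dots,y_{k+1})$ of nodes if
$(g,y_k,[y_{k-1},\dots,y_0] \cdot v) \rightsquigarrow y_{k+1}$.

Write $\langle t \rangle$ for the interpretation of a value $t$ in $\MM$. The
three calls in the acceptance condition are built from $g$, $v$ and the $y_i$ by
boundedly many symbols. By periodicity, the labels of these symbols depend only
on $c=\ell(v) \bmod N$. Hence there are formulas $\varphi_c$, for
$0 \leqslant c<N$, such that acceptance is equivalent to
\[
\MM \models \varphi_c(\langle y_0 \rangle,\dots,\langle y_{k+1} \rangle;\,
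\langle g \rangle,\langle v \rangle)\,.
\]
As $\MM$ is NIP, the VC-dimensions of these formulas have a common bound $d$.

\medskip\noindent
\emph{Choice of the graph.}
Let $U$ be a set of $m$ nodes, where $m$ is large. Let $\mathcal{S}$ be the
family of all subsets of $U^q$ that are defined by some $\varphi_c$, with
arbitrary parameters in place of $\langle g \rangle$ and $\langle v \rangle$. By
Proposition~\ref{p:sauer}, $|\mathcal{S}| \leqslant N(m^q+1)^d$. Call a subset
of $U^q$ \emph{large} if it misses fewer than $\varepsilon m^q$ tuples.

Choose $t=\lceil m^{1/3} \rceil$ tuples from $U^q$, independently and uniformly
at random. The probability that they all lie in some member of $\mathcal{S}$
that is not large is at most
\[
N(m^q+1)^d(1-\varepsilon)^t\,.
\]
The probability that two of their $qt$ components coincide is at most
$(qt)^2/m$. Both bounds tend to $0$ as $m$ grows. So we can fix $m$ with
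$qt<m/2$, and $t$ tuples with pairwise distinct components, such that every
member of $\mathcal{S}$ containing all these tuples is large. Let $W$ be the set
of their components.

Extend each of the tuples by $k$ fresh nodes outside $U$. This yields $t$
disjoint paths with $2k+2$ nodes each. Let $E$ be the set of their edges, and
let $g=g_E$. For an admissible $v$, let $A(v) \in \mathcal{S}$ be the set of
tuples in $U^q$ accepted by $(g,v)$. If the nodes in $v$ belong to
$U \setminus W$, then $A(v)$ contains all chosen tuples, by~\eqref{eq:genuine}.
Thus $A(v)$ is large for every such $v$, regardless of its length and of
repetitions in it.

\medskip\noindent
\emph{Choice of the sequence.}
We choose $x_0,x_1,\dots \in U \setminus W$ one at a time, aiming at
\begin{equation}
\label{eq:window}
(x_i,\dots,x_{i+q-1}) \in A(v_i) \qquad \text{for all $i$}\,.
\end{equation}
For $0 \leqslant j \leqslant q$, consider the tuples in $U^q$ that begin with
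$x_i,\dots,x_{i+j-1}$, and let $\delta(i,j)$ be the fraction of them that lie
outside $A(v_i)$. This number is defined as soon as $x_0,\dots,x_{i+j-1}$ have
been chosen. We maintain
\[
\delta(i,j)<\varepsilon K^j\,.
\]
For $j=0$ this holds because $A(v_i)$ is large.

Suppose that $x_0,\dots,x_{n-1}$ have been chosen. The choice of $x_n$
determines $\delta(i,j+1)$ for the at most $q$ pairs $(i,j)$ with $i+j=n$ and
$j<q$. For each of them, the average of $\delta(i,j+1)$ over all $x_n \in U$ is
$\delta(i,j)$. By Markov's inequality, fewer than $m/K$ choices give
$\delta(i,j+1) \geqslant \varepsilon K^{j+1}$. In total fewer than $qm/K=m/2$
choices are excluded. Since $|W|<m/2$, some $x_n \in U \setminus W$ remains.

Finally, $\delta(i,q)$ is $0$ or $1$, and it is less than $\varepsilon K^q=1$.
This proves~\eqref{eq:window}, which says that
$(g,x_n,v_n) \rightsquigarrow x_{n+1}$ for all $n \geqslant k$. So the calls
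$C_1(g,x_n,v_n)$ and $C_2(g,x_n,v_n)$, for $n \geqslant k$, form a full
pseudo-run.
\end{proof}

Results~(\ref{res:main}) and~(\ref{res:oracle}) now follow.

\begin{thm}
\label{t:main}
The terminating TRS $\Rdfs$ has no tame proof. In particular, neither its
termination nor its innermost termination can be shown by any combination of the
processors in Proposition~\ref{p:standard} and of labellings with finite models.
\end{thm}

\begin{proof}
The initial problem is hard. We claim that every processor application to a hard
problem returns at least one hard problem. For transformations and labellings
this is Lemma~\ref{l:transform}. For a removal from an $N$-hard problem, its
abstraction has a full pseudo-run, by Lemma~\ref{l:wqo} or Lemma~\ref{l:nip}.
Hence one of the returned problems contains all pairs $\rho_{i,c}$ and all live
rules, and this problem is $N$-hard.

A hard problem has a nonempty set of pairs, so it must be processed. A tame
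proof would therefore have an infinite branch.
\end{proof}

\begin{rem}
The hypothesis NIP cannot be dropped from Definition~\ref{d:abstraction}. In
$(\N,+,\cdot)$ one can code values by numbers and define the exact step relation
of each pair. This gives an abstraction of $(\DP(\Rdfs),\Rdfs)$ without
pseudo-runs.
\end{rem}

\section{Derivational Complexity}
\label{sec:dc}

A TRS that is compatible with a strictly monotone algebra over $(\N,>)$ is
simply terminating~\cite{Z94}. The derivational complexities of all simply
terminating TRSs are eventually dominated by one computable
function~\cite{W94}. We now show that dependency pairs remove this limit
altogether. This is consistent with~\cite{MS11a}, whose bounds are relative to
the complexity of the base technique.

The idea is to store each counter of a machine twice. One copy increases with
the counter, and the interpretation of the other decreases from a large budget.
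Weak monotonicity may lower both copies, but it cannot make a test succeed
wrongly. Budgets play a similar role for lossy counter machines~\cite{S10}. Here
the budget exists only in the algebra and is never computed by the TRS.

\begin{thm}
\label{t:dc}
For every computable $f\colon\N\to\N$ there are a TRS $\RS_f$ and a weakly
monotone algebra $\mathcal{A}$ over $\N$ such that
$\DP(\RS_f) \subseteq {>_{\mathcal{A}}}$,
$\RS_f \subseteq {\geqslant_{\mathcal{A}}}$, and
$\Dc_{\RS_f}(n+2) \geqslant f(n)$ for all $n$.
\end{thm}

\begin{proof}
Take a deterministic counter machine that starts in state $q_0$ with counters
$c_1,\dots,c_m$ equal to zero, and never halts. Its instructions are increments,
zero tests with decrement, and \emph{ticks}, which leave the counters unchanged.
For $n=0,1,2,\dots$ in turn, it computes $f(n)$, counts this number down to
zero, and ticks. Let $B(n)$ be such that the $(n+1)$st tick is the $B(n)$th
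step. Then $B$ is increasing and $B(n)>f(n)$.

The constructors of $\RS_f$ are $\m{0}$ and the unary symbols $\m{s}$, $\m{p}$,
$\m{b}$. Write $\bar u$ for the variables $u_1,w_1,\dots,u_m,w_m$. The TRS has
the following rules, where $q$ ranges over all states:
\begin{align*}
\m{start}(n) &\to \m{round}(n,\m{0},\m{b}(n))\\
\m{round}(n,k,d) &\to
  q_0(n,k,d;\;n,k,d;\;\m{0},\m{b}(n),\dots,\m{0},\m{b}(n))\\
q(n,k,d;\;x,j,\m{b}(n);\;\bar u) &\to \m{round}(n,\m{s}(k),\m{p}(d))\,.
\end{align*}
In addition, each transition from $q$ to $q'$ gives an \emph{instruction rule}.
It is obtained from
\[
q(n,k,d;\;x,\m{s}(j),\m{p}(e);\;\bar u) \to q'(n,k,d;\;x,j,e;\;\bar u)
\]
by changing the indicated arguments as follows.
\[
\begin{array}{l|l|l}
\text{transition} & \text{left-hand side} & \text{right-hand side}\\ \hline
\text{increment } c_i & u_i,\,w_i & \m{s}(u_i),\,\m{p}(w_i)\\
c_i>0,\text{ decrement } c_i & \m{s}(u_i),\,\m{p}(w_i) & u_i,\,w_i\\
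c_i=0 & u_i,\,\m{b}(n) & u_i,\,\m{b}(n)\\
\text{tick} & \m{s}(x) & x
\end{array}
\]
From $\m{start}(\m{s}^n(\m{0}))$, which has size $n+2$, round number $i$
simulates the first $i$ steps of the machine. The round can be completed
whenever $i<B(n)$. So there is a derivation of length greater than $f(n)$.

We interpret $\m{0}$ by $0$, $\m{s}$ by $x+1$, $\m{p}$ by $\max(x-1,0)$, $\m{b}$
by $B$, and every defined symbol by the constant $0$. Then all rules are weakly
oriented. The dependency pairs are the rules with marked roots.

To interpret the marked symbols, define a relation $\Rightarrow$ on pairs
$(F,\bar a)$ of a defined symbol and a tuple of numbers. We put
$(F,\bar a) \Rightarrow (G,[\bar r]_\alpha)$ whenever
$F(\bar l) \to G(\bar r)$ is a rule and $\alpha$ is an assignment with
$[\bar l]_\alpha \leqslant \bar a$ in every component. This relation is finitely
branching, since $\bar a$ bounds the relevant values of $\alpha$. If it is
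terminating, then by K\H{o}nig's lemma we may interpret $F^\sharp$ at $\bar a$
by the maximal length of a $\Rightarrow$-sequence from $(F,\bar a)$. This
function is weakly monotone, and it orients all dependency pairs strictly.

So suppose that there is an infinite $\Rightarrow$-sequence. We name components
after the variables in the rules. The first component never increases, so it is
eventually a constant $n$. From then on, every assignment gives the variable $n$
this value. Each instruction rule decreases $j$, so infinitely many rounds are
completed. The component $d$ never increases, and it decreases in each round
unless it is zero. Hence some round starts with $d=0$, keeps $n$ constant, and
is completed.

In this round $e$ starts at $0$ and grows by at most $1$ with each instruction
rule. Completion requires $e \geqslant B(n)$. So at least $B(n)$ instruction
rules are applied. We claim that the first $B(n)$ of them follow the true
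computation of the machine, and that they maintain
\[
u_i \leqslant c_i\,, \qquad w_i \leqslant B(n)-c_i\,, \qquad
x \leqslant n-(\text{number of ticks so far})\,.
\]
This holds initially, and components that a rule does not change can only
decrease. An increment preserves the inequalities, since no counter exceeds
$B(n)$ within $B(n)$ steps. A decrement requires $u_i \geqslant 1$, hence
$c_i \geqslant 1$. It lowers $u_i$ and raises $w_i$ by at most $1$. A zero
branch requires $w_i \geqslant B(n)$, hence $c_i=0$. A tick lowers $x$. This
proves the claim.

Since $x \geqslant 0$, the machine ticks at most $n$ times in its first $B(n)$
steps. This contradicts the definition of $B(n)$.
\end{proof}

By Proposition~\ref{p:basic}, $\RS_f$ is terminating. Its proof is tame, as
$\geqslant$ is a wqo on $\N$. This gives result~(\ref{res:dc}).

\section{Conclusion}
\label{sec:concl}

We have shown that derivational complexity does not mark the boundary of the
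dependency pair framework. With tame base orders, the framework proves
termination of systems that exceed any given computable bound, yet it fails on
depth-first search. The failure persists under larger dimensions, higher
degrees, larger ordinals, finer finite labellings and stronger inductive
reasoning.

The proof also indicates what is missing. The natural termination argument for
$\Rdfs$ counts the vertices that are not yet in the visited list, so it
interprets a list by the set of its elements. Finite sets under inclusion are
not well-quasi-ordered, and the membership relation has the independence
property. Interpretations into finite sets thus escape both lemmas of
Section~\ref{sec:tame}, and they are a natural candidate for automation.

Theorem~\ref{t:main} is limited to the processors of Definition~\ref{d:proof}.
We have not treated match-bounds, labelling with quasi-models or infinite
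models, or processors that otherwise alter the rules, such as uncurrying. Nor
have we treated orders that mix the two kinds of tameness within a single
comparison. It also remains open whether a comparably natural string rewrite
system resists all tame base orders.

\end{document}
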